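\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}

\title{Large primitive divisors of elliptic divisibility sequences\\
with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everest, Mclaren and Ward proved a uniform Zsigmondy theorem for the congruent
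number curves, under conditions on the index or on the point. We remove the
conditions and show that the primitive divisor can be taken to be large. For $n$
beyond an absolute constant, the $n$th term has a primitive divisor exceeding
$n\exp\bigl(c\sqrt{\log n}/(\log\log n)^2\bigr)$, and for almost all $n$ it has
one exceeding $n^{5/2-\epsilon}$. Both statements are unconditional, and uniform
over all non-torsion rational points on all minimal curves over $\Q$ with complex
multiplication by a maximal order.
\end{abstract}

\section{Introduction}

A prime which divides a term of an integer sequence, and none of the earlier
terms, is a \emph{primitive divisor} of that term. One may ask whether every late
term has a primitive divisor, and how large it must be.

\begin{definition}
The \emph{Zsigmondy bound} of a sequence is the supremum of those $n$ for which
the $n$th term has no primitive divisor.
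\end{definition}

The first question was answered by Zsigmondy for $a^n-b^n$, and by Bilu, Hanrot
and Voutier~\cite{BHV} for Lucas and Lehmer sequences. Existence alone only
supplies a prime of size about $n$. Stewart~\cite{Stewart} settled a conjecture of
Erd\H os by showing that the $n$th term of these sequences eventually has a prime
factor above $n\exp(\log n/104\log\log n)$. A recent preprint~\cite{AA} obtains
$n^{3/2-\epsilon}$ for almost all $n$.

Now let $E$ be an elliptic curve over $\Q$ in global minimal form, and let
$P\in E(\Q)$ have infinite order. The denominators $B_n>0$ of the numbers $x(nP)$
form the \emph{elliptic divisibility sequence} of $(E,P)$. Silverman~\cite{SilW}
proved that its Zsigmondy bound is finite. Uniform bounds first appeared
in~\cite{EMW}.

\begin{theorem}[Everest, Mclaren and Ward]\label{emw}
Let $E$ be the curve $y^2=x^3-T^2x$ with $T>0$ square-free, and suppose that
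$B_n$ has no primitive divisor. If $n$ is even then $n\le10$. If $n$ is odd then
$n\le3$ when $x(P)<0$, and $n\le21$ when $x(P)$ is a square.
\end{theorem}

Ingram~\cite{Ingram} lowered all three bounds to $2$, and Voutier and
Yabuta~\cite{VY} extended this to $y^2=x^3+ax$; see Verzobio~\cite{Ver1} for a
correction and further cases. Ingram and Silverman~\cite{IS} bounded the number of
exceptional terms in a family of twists, and Verzobio~\cite{Ver2} gave an
effective Zsigmondy bound depending on the curve. Streng~\cite{Streng} proved
Silverman's theorem for sequences indexed by complex multiplications.

Less has been published on the second question. By Hasse's bound, a primitive
divisor of $B_n$ of good reduction is at least $(\sqrt n-1)^2$. Assuming the $abc$
conjecture, Akbary and Yazdani~\cite{AY} showed that $B_n$ has a prime factor
$\gg_{\epsilon,E,P}n^{3-\epsilon}$ when $j(E)$ is $0$ or $1728$. The aim of this
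paper is to prove unconditional lower bounds which keep the uniformity of
Theorem~\ref{emw} and need none of its conditions on $n$ or $P$.

\section{Main results}

From now on $E/\Q$ is in global minimal form and has complex multiplication by
the full ring of integers $\OO$ of an imaginary quadratic field $K$, and
$P\in E(\Q)$ is any non-torsion point. This covers the curves of
Theorem~\ref{emw}, and every curve with $j$-invariant $0$ or $1728$. The words
\emph{split} and \emph{inert} refer to $K$. Put
$$
\Psi(x)=\frac{\sqrt{\log x}}{(\log\log x)^2}.
$$

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $n_0$ such that, for every $n\ge n_0$, the
term $B_n$ has a primitive divisor greater than $n\exp(c\Psi(n))$.
\end{theorem}

In particular, the Zsigmondy bound is at most $n_0$ for all these pairs $(E,P)$.
The main difficulty is to exclude that $B_n$ is essentially a very high power of
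a few inert primes $\ell\equiv-1\pmod n$. Heights alone give
$\ord_\ell(B_{\ell+1})\ll\ell^2\hat h(P)/\log\ell$, which does not exclude it.
The next result does.

\begin{theorem}\label{val}
There are absolute constants $c_1>0$ and $\ell_0$ such that, for every inert
prime $\ell\ge\ell_0$ of good reduction for $E$ and every $n\ge1$,
$$
\ord_\ell(B_n)\le\ell^2\exp(-c_1\Psi(\ell))\,\hat h(P)+2\ord_\ell(n).
$$
\end{theorem}

For most indices a much larger primitive divisor can be found.

\begin{theorem}\label{most}
\begin{enumerate}
\item[\rm(1)] If $n$ exceeds an absolute constant and $p$ is a split prime
dividing $n$, then $B_n$ has a primitive divisor greater than $n^2/(2p)$.
\item[\rm(2)] Let $\epsilon>0$. For all but $O(N/\sqrt{\log N})$ integers
$n\le N$, the term $B_n$ has a primitive divisor greater than $n^{5/2-\epsilon}$.
The implied constant depends only on $\epsilon$.
\end{enumerate}
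\end{theorem}

For a fixed pair $(E,P)$, part~(1) can be deduced from Streng's theorem; only its
uniformity is new.

\begin{example}\label{ex}
On the curves of Theorem~\ref{emw}, $B_n$ has a primitive divisor greater than
$n^2/3$ for every multiple $n$ of $4$ beyond an absolute constant. For $T=5$ and
$P=(-4,6)$, an example studied in~\cite{EMW}, the same holds for all large odd $n$.
\end{example}

These results fall short of what is expected in three ways. We do not obtain a
fixed power $n^{1+\delta}$ for every large $n$. Complex multiplication is used
throughout. Finally, $n_0$ has not been computed, so the explicit results quoted
in the introduction remain stronger for small $n$.

The proofs use interpolation determinants in the manner of
Laurent~\cite{Laurent}. Bounding a valuation by inserting auxiliary terms into a
linear form is the idea of Yamada~\cite{Yamada} and Stewart~\cite{Stewart}, who
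use small primes. Here the auxiliary terms are Heegner points, because these give
$k$ independent points over a field of degree only $O(k)$. In place of a general
zero estimate we use reduction modulo a prime chosen by averaging.
Theorem~\ref{most}(2) was prompted by~\cite{AA}, where interpolation determinants
are applied to the corresponding problem for $a^n-b^n$.

Section~\ref{s3} sets up the method and deduces Theorem~\ref{main} from
Theorem~\ref{val}, which is proved in Section~\ref{s4}. Theorem~\ref{most} is
proved in Section~\ref{s5}, and Example~\ref{ex} is explained in
Section~\ref{s6}.

\section{Proof of Theorem~\ref{main}}\label{s3}

\subsection{Heights and formal groups}

The field $K\subset\C$ has class number one, so there are nine possibilities. For
each of them fix a curve
$$
E_0:\quad y_0^2=x_0^3+ax_0+b,\qquad a,b\in\Z,
$$
with endomorphism ring $\OO$, where $\alpha\in\OO$ multiplies the invariant
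differential by $\alpha$. Implied constants, and thresholds implicit in the word
``large'', depend only on these nine curves unless stated otherwise. We write
$\varphi(\nu)=\#(\OO/\nu\OO)^\times$.

Let $L\supset K$ be a number field. For a place $v$ of $L$, let $|\cdot|_v$
extend the usual real or $\ell$-adic absolute value of $\Q$, and put
$n_v=[L_v:\Q_v]/[L:\Q]$. For a non-zero point $R\in E_0(L)$ put
$\lambda_v(R)=\log\max\{1,|x_0(R)|_v\}$. The canonical height satisfies
\begin{equation}\label{height}
\sum_vn_v\lambda_v(R)=\hat h(R)+O(1),\qquad
\hat h(\alpha R)=|\alpha|^2\hat h(R).
\end{equation}
The curves $E$ and $E_0$ become isomorphic over a field $F\supset K$ with
$[F:\Q]\le12$, and we regard $P$ as a point of $E_0(F)$. Write $h=\hat h(P)$.
Northcott's theorem gives $h\gg1$. Hence, for every place $v$ and every non-zero
$\alpha\in\OO$,
\begin{equation}\label{liouville}
\lambda_v(\alpha P)\ll|\alpha|^2h.
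\end{equation}

Suppose that $v$ lies over the prime $\ell$. Let $U_v\subset E_0(L_v)$ consist of
the origin and the points with $|x_0|_v>\ell^{2/(\ell-1)}$. This is an open
subgroup, which the formal logarithm $\Log$ maps isomorphically onto the disc
$|z|_v<\ell^{-1/(\ell-1)}$; see~\cite[Chap.~IV]{AEC}. The formal identity
$\alpha\exp(z)=\exp(\alpha z)$ holds on this disc, so $U_v$ is an $\OO$-module,
and for its non-zero points
\begin{equation}\label{formal}
\Log(\alpha R)=\alpha\Log R,\qquad\lambda_v(R)=-2\log|\Log R|_v.
\end{equation}
If $\ell\ge17$ and $v$ has ramification index at most $12$ over $\ell$, then
$U_v$ contains every point with $\lambda_v>0$, and $|\Log R|_v\le\ell^{-1/12}$ on
$U_v$.

For a finite place $v$ of $F$, let $\nu_v$ generate the non-zero ideal
$\{\alpha\in\OO:\alpha P\in U_v\}$. Call $\ell$ \emph{good} if $\ell\ge17$ and
$\ell$ divides none of the discriminants of $K$, $E_0$ and $E$.

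\begin{lemma}\label{local}
Let $v$ be a place of $F$ over $\ell$. If $|\nu_v|$ is large then $\ell$ is good.
If $\ell$ is good then the following hold.
\begin{enumerate}
\item[\rm(a)] $\lambda_v(nP)=\ord_\ell(B_n)\log\ell$ for all $n\ge1$. Thus $\ell$
is a primitive divisor of $B_n$ if and only if $\nu_v\OO\cap\Z=n\Z$.
\item[\rm(b)] If $\ell$ splits, there is $\pi_v\in\OO$ with $|\pi_v|^2=\ell$,
$|\pi_v|_v=1/\ell$ and $\nu_v\mid\pi_v-1$. In particular
$\sqrt\ell\ge|\nu_v|-1$.
\item[\rm(c)] If $\ell$ is inert, then $\nu_v\mid\ell+1$ and
$\bar\nu_v\OO=\nu_v\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\ell$ there are finitely many possible fields $F_v$, so the index of
$U_v$ is bounded, and so is $\nu_v$. Suppose that $\ell$ is large and $E$ has bad
reduction there. Then $E$ has a minimal equation $y^2=x^3+u^4ax+u^6b$ over
$\Z_\ell$, with $x=u^2x_0$ and $|u|_v<1$. The reduction is additive, so $12P$
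reduces to a non-singular point. Therefore $|x(12P)|_v\ge1$, which gives
$12P\in U_v$. This proves the first assertion.

At a good prime the isomorphism between $E$ and $E_0$ and its inverse are
$v$-integral, which gives~(a). For~(b), take the element of $\OO$ that reduces to
the Frobenius endomorphism of $E$; see~\cite[Chap.~II]{ATAEC}. In~(c), the
reduction of $E$ has $\ell+1$ points over $\F_\ell$. Moreover conjugation fixes
the prime $\ell\OO$ and takes $\alpha P\in E(K)$ to $\bar\alpha P$.
\end{proof}

\subsection{An interpolation determinant}

\begin{lemma}\label{rank}
Let $A$ be an $N\times N$ matrix over $L_v$ with entries of absolute value at
most $1$. Suppose that its entries differ by at most $\varepsilon\le1$ from those
of a matrix $A'$ of rank at most $N-t$. Then $|\det A|_v\le\varepsilon^t$ if $v$
is finite, and $|\det A|_v\le N!\,4^N\varepsilon^t$ if $v$ is infinite.
\end{lemma}

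\begin{proof}
Expand $\det(A'+(A-A'))$ by linearity in the rows. The terms with fewer than $t$
rows from $A-A'$ vanish. Estimate the others trivially.
\end{proof}

We need factorials in $\OO$, as used in this context by Ably~\cite{Ably}. For
$j\ge0$ let $[j]!$ generate the ideal
$\prod_{\mathfrak p}\mathfrak p^{\sum_{i\ge1}\lfloor j/N\mathfrak p^i\rfloor}$.
By a theorem of P\'olya~\cite[Chap.~II]{CC}, there is a polynomial $b_j$ over $K$
of degree $j$, with leading coefficient $1/[j]!$, such that
$b_j(\OO)\subset\OO$. The estimates of Chebyshev and Mertens for $K$ give, for
$j\ge1$,
\begin{equation}\label{factorial}
\log\bigl|[j]!\bigr|^2\ge
\sum_{N\mathfrak p\le j}\Bigl(\frac j{N\mathfrak p}-1\Bigr)\log N\mathfrak p
=j\log j-O(j).
\end{equation}

The next result will be applied at both infinite and finite places.

\begin{proposition}\label{key}
Let $r,d,\delta$ be positive integers with $\delta\ge11d\log(10r)$, and let
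$H>0$, $V\ge2$ and $0<\varepsilon\le1$. Let $v$ be a place of $L$. Let $X$ be a
finite set of pairs $(s,R)\in\OO^r\times E_0(L)$ with $R$ non-torsion,
$\hat h(R)\le H$ and $|s_i|^2\le V\delta$. Put $2X=\{(2s,2R):(s,R)\in X\}$.
Assume the following.
\begin{enumerate}
\item[\rm(i)] No non-zero polynomial of degree at most $5\delta$ in each of $r$
variables vanishes at $s$ for all $(s,R)\in X$.
\item[\rm(ii)] There are polynomials $g_0,g_1$ over $L_v$, of total degree at
most $d$, such that for each $(s,R)\in X\cup2X$ one can write
$x_0(R)=\xi_1/\xi_0$ with
$$
|\xi_i-g_i(s)|_v\le\varepsilon\max\{|\xi_0|_v,|\xi_1|_v\}\qquad(i=0,1).
$$
\end{enumerate}
Then $\log(1/\varepsilon)\ll[L:\Q]\,(H+r\delta\log V)$.
\end{proposition}

\begin{proof}
Put $J=10rd$. Let $\mathcal M$ be the set of $\mu\in\Z_{\ge0}^r$ with
$\sum\mu_i\le J$ and all $\mu_i\le\delta$, and let $M=\#\mathcal M$. Among the
$\binom{J+r}r$ vectors with $\sum\mu_i\le J$, the proportion with $\mu_1>\delta$
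is at most $\exp(-r\delta/(J+r))\le1/(10r)$. So $M\ge\frac9{10}\binom{J+r}r$, and
\begin{equation}\label{count}
\binom{J+d+r}r\le\Bigl(1+\frac dJ\Bigr)^r\binom{J+r}r\le\frac32M.
\end{equation}

We claim that the $2M$ functions $s^\mu$ and $s^\mu x_0(R)$, for
$\mu\in\mathcal M$, are linearly independent on $X\cup2X$. Suppose that
$A(s)=B(s)x_0(R)$ on this set, where $A$ and $B$ have degree at most $\delta$ in
each variable. Write the duplication formula as
$x_0(2R)=\phi(x_0(R),1)/\psi(x_0(R),1)$ with coprime binary quartic forms
$\phi,\psi$. The polynomial
$$
A(2Z)\,\psi(A(Z),B(Z))-B(2Z)\,\phi(A(Z),B(Z))
$$
vanishes at $s$ for all $(s,R)\in X$, so it is zero by~(i). If $B\ne0$, then the
degree of the rational function $A/B$ equals four times itself. Hence $A/B$ is a
constant fixed by the duplication map, that is, the abscissa of a torsion point.
As the points $R$ are non-torsion, $B(s)=0$ throughout $X$, contrary to~(i). Thus
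$B=0$, and then $A=0$ by~(i). This proves the claim.

Put $[\mu]!=\prod[\mu_i]!$. Choose $2M$ pairs in $X\cup2X$ such that the
determinant $\Delta$ with rows
$$
\bigl(s^\mu/[\mu]!,\ \ x_0(R)s^\mu/[\mu]!\bigr)_{\mu\in\mathcal M}
$$
is non-zero. For a place $w$ of $L$ put
$\Delta_w=|\Delta|_w\exp(-\sum\lambda_w(R))$, the sum being over the rows. The
product formula and~\eqref{height} give
\begin{equation}\label{lower}
\sum_wn_w\log\Delta_w\ge-2M(4H+O(1)).
\end{equation}
Column operations replace $s^\mu/[\mu]!$ by $\prod b_{\mu_i}(s_i)\in\OO$ without
changing $\Delta$. Hence $\Delta_w\le1$ for finite $w$. By~\eqref{factorial},
there is a constant $C\ge1$ with
$$
\bigl|s^\mu/[\mu]!\bigr|^2\le\prod_{\mu_i>0}(CV\delta/\mu_i)^{\mu_i}
\le(eCV)^{r\delta}.
$$
Since also $\log(2M)\ll r\delta$, we have $\log\Delta_w\le O(Mr\delta\log V)$ for
infinite $w$.

At $v$, write the rows in terms of $\xi_0,\xi_1$, and divide each row by the
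larger of the two. Replacing $\xi_i$ by $g_i(s)$ in the numerators gives a matrix
whose columns are, up to these row factors, values of polynomials of degree at
most $J+d$. Its rank is at most $3M/2$, by~\eqref{count}. Lemma~\ref{rank}
therefore improves the bound for $\log\Delta_v$ by $\frac M2\log(1/\varepsilon)$.
Compare with~\eqref{lower}, using $n_v\ge1/[L:\Q]$.
\end{proof}

\subsection{The infinite places}

We need only a small saving over~\eqref{liouville}, but it must be linear in $h$.
Much stronger estimates belong to the theory of linear forms in elliptic
logarithms; see Gaudron~\cite{Gaudron}. Here a direct proof is short.

\begin{lemma}\label{arch}
There is an absolute $\kappa\in(0,1)$ such that
$\lambda_v(\alpha P)\ll|\alpha|^{2-\kappa}h$ for every infinite place $v$ of $F$
and every non-zero $\alpha\in\OO$.
\end{lemma}

\begin{proof}
Use $v$ to embed $F$ in $\C$ over $K$, and identify $E_0(\C)$ with $\C/\OO$.
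Using the Weierstrass $\sigma$-function, write $x_0=\theta_1/\theta_0$ with
entire functions satisfying
\begin{equation}\label{theta}
\log\max\{|\theta_0(z)|,|\theta_1(z)|\}=O(1+|z|^2).
\end{equation}
Let $z$ represent $P$. Let $\beta/\nu$, in lowest terms, be a point of
$\alpha^{-1}\OO$ nearest to $z$, and put $\eta=z-\beta/\nu\ne0$. Then
$\nu\mid\alpha$ and $\lambda_v(\alpha P)\le2\log(1/|\eta|)+O(1)$. So it suffices
to show that
\begin{equation}\label{eta}
\log(1/|\eta|)\le O(|\nu|^{2-\kappa}h).
\end{equation}
For bounded $\nu$ this follows from~\eqref{liouville}, since $\nu\eta$ represents
$\nu P$.

Let $|\nu|$ be large in terms of $\kappa$, and put $Y=|\nu|^{1-\kappa}$. Choose
$W\asymp\sqrt h$ with $W\ge1$ such that every translate of $\OO$ has
$\asymp W^2$ points in the disc of radius $W$ about $0$. Let
$$
X=\{(\nu w,yP):\ y\in\OO,\ 0<|y|\le Y,\ w\in y\beta/\nu+\OO,\ |w|\le W\}.
$$
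As $2Y<|\nu|$, the first coordinates are distinct. So condition~(i) of
Proposition~\ref{key} holds with $r=1$ and
$\delta=\lfloor\#X/6\rfloor\asymp Y^2W^2$. Take $d=\lfloor\delta/26\rfloor$,
$H=Y^2h\ll\delta$ and $V\asymp|\nu|^{2\kappa}$.

Suppose that $|\eta|\le Y^{-d-1}$. The point $yP$ is represented by $w+y\eta$, so
take $\xi_i=\theta_i(w+y\eta)$. Let $g_i(\nu w)$ be the Taylor polynomial of
$\theta_i(w)$ of degree $d$ at $0$. By~\eqref{theta} and Cauchy's estimate on the
circle of radius $2WY$, condition~(ii) holds with
$\varepsilon=e^{O(\delta)}Y^{-d}$. The proposition now gives
$$
(1-\kappa)\log|\nu|\le C(1+\kappa\log|\nu|),
$$
with $C$ independent of $\kappa$. This is false for $\kappa=1/(2C+2)$ and large
$|\nu|$. Hence $\log(1/|\eta|)\le(d+1)\log Y$, which implies~\eqref{eta}.
\end{proof}

\subsection{The primitive part}

For non-zero $\nu\in\OO$ put
$$
g(\nu)=\sum_{v\,:\,\nu_v\OO=\nu\OO}n_v\lambda_v(\nu P),
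$$
the sum being over finite places of $F$. Following Streng~\cite{Streng}, we
estimate this by inclusion and exclusion.

\begin{lemma}\label{prim}
If $|\nu|$ is large then $g(\nu)\ge|\nu|^2h/\log|\nu|$.
\end{lemma}

\begin{proof}
Let $\alpha\in\OO$ be non-zero and let $v$ lie over $\ell$. If $\nu_v\mid\alpha$
then, by~\eqref{formal},
$$
0\le\lambda_v(\alpha P)-\lambda_v(\nu_vP)\le-2\log|\alpha|_v.
$$
Otherwise $\lambda_v(\alpha P)$ is bounded, and it is zero for $\ell\ge17$. Sum
over $v$, and use~\eqref{height} and Lemma~\ref{arch}. This gives
$$
\sum_{\nu\OO\supset\alpha\OO}g(\nu)=|\alpha|^2h+O(|\alpha|^{2-\kappa}h).
$$
M\"obius inversion over ideals and the divisor bound yield
$g(\nu)=\varphi(\nu)h+O(|\nu|^{2-\kappa/2}h)$. Finally,
$\varphi(\nu)\gg|\nu|^2/\log\log|\nu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{val}]
Let $n$ be large and put $G=\exp(c_1\Psi(n)/4)$. Suppose that no primitive
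divisor of $B_n$ exceeds $nG$. By Lemma~\ref{local}, each place counted in $g(n)$
lies over a good prime $\ell$ which is a primitive divisor of $B_n$. Since
$nG<(n-1)^2$, this prime is inert, and so $\ell\equiv-1\pmod n$. There are at
most $2G$ such primes. Theorem~\ref{val} gives
$$
g(n)\le2G\,(nG)^2\exp(-c_1\Psi(n-1))\,h\log(nG)\ll\frac{n^2h\log n}G,
$$
which contradicts Lemma~\ref{prim}.
\end{proof}

\section{Proof of Theorem~\ref{val}}\label{s4}

\subsection{Auxiliary points}

The following is an elementary case of the well-known growth of rank in towers of
ring class fields. For the facts about these fields, see~\cite{Cox,Shimura}.

\begin{lemma}\label{heegner}
For each $k\ge2$ there are an extension $L_0/K$ of degree $O(k)$ and $k$ points of
$E_0(L_0)$, linearly independent over $\OO$, each of canonical height
$O(\log k)$. For every inert prime $\ell$ beyond an absolute constant, $\ell\OO$
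splits completely in $L_0$.
\end{lemma}

\begin{proof}
Fix a modular parametrization $f:X_0(N)\to E_0$ over $\Q$, and an odd prime
$p\nmid N$ unramified in $K$. Write $\OO=\Z+\Z\tau$ with $\tau$ in the upper half
plane. For $t\ge1$ let $H_t$ be the ring class field of conductor $Np^t$. Then
$[H_t:K]\asymp p^t$, and $\Gamma_t=\Gal(H_t/H_1)$ is a cyclic $p$-group. If
$\ell\nmid Np$ is inert, then $\ell\OO$ splits completely in $H_t$, because it is
generated by a rational integer. Reduction at one fixed large inert prime shows
that the torsion subgroup of $E_0(H_t)$ has bounded order.

Let $z_t\in X_0(N)$ be represented by $p^t\tau$. It corresponds to a pair of
lattices stable under the order of conductor $Np^t$, so it is defined over $H_t$.
Its $j$-invariant generates the ring class field of conductor $p^t$, so its
$\Gamma_t$-orbit has $\gg p^t$ elements. An isogeny of degree $D$ changes the Weil
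height of the $j$-invariant by $O(1+\log D)$; see~\cite{Pazuki}. Thus
$j(p^t\tau)$ has height $O(t)$, and comparison of heights on $X_0(N)$ gives
$\hat h(f(z_t))\ll t$.

Both $\deg f$ and the torsion are bounded. Hence the orbit of $f(z_t)$ in
$E_0(H_t)\otimes\Q$ has $p^i\gg p^t$ elements, with $i\ge1$ for large $t$. A
generator of $\Gamma_t$ acts with order $p^i$ on the $\Q$-span of this orbit, so
it has a primitive $p^i$th root of unity as an eigenvalue. The span therefore has
dimension at least $(p-1)p^{i-1}$, and the orbit contains at least half this
number of points independent over $\OO$. Take $L_0=H_t$ with $p^t$ comparable to
a large enough constant times $k$.
\end{proof}

\subsection{Gaussian sums over lattices}

Let $\Lambda$ be a Euclidean lattice of rank $N$ over $\Z$. Write $\det\Lambda$
for its covolume and $\Lambda^\vee$ for its dual, both taken in its real span.
Put $\Theta(\Lambda,t)=\sum_{x\in\Lambda}e^{-\pi t\|x\|^2}$. Poisson summation
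gives, for $z$ in the span,
\begin{equation}\label{poisson}
\sum_{x\in\Lambda}e^{-\pi\|x+z\|^2/t}=\frac{t^{N/2}}{\det\Lambda}
\sum_{\xi\in\Lambda^\vee}e^{-\pi t\|\xi\|^2+2\pi i\langle\xi,z\rangle}.
\end{equation}
Part~(a) below is the reverse Minkowski theorem of Regev and
Stephens-Davidowitz~\cite{RSD}. The other parts are standard estimates of the
kind introduced by Banaszczyk~\cite{Ban}.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item[\rm(a)] If every sublattice of $\Lambda$, of any rank, has covolume at
least $1$, then $\Theta(\Lambda,t)\le3/2$ for $t\ge100(\log N+2)^2$.
\item[\rm(b)] If $\|x\|^2\ge Nt$ for all non-zero $x\in\Lambda$, then
$\Theta(\Lambda,1/t)\le2$.
\item[\rm(c)] If $\Theta(\Lambda^\vee,t)\le7/4$, then every point of the span is
within $\sqrt{2Nt}$ of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(b), a packing argument shows that at most $(2i+3)^N$ vectors have length less
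than $(i+1)\sqrt{Nt}$, and $\sum_{i\ge1}((2i+3)e^{-\pi i^2})^N<1$. In~(c), denote
the left side of~\eqref{poisson} by $S(t)$, and let $u$ be the distance from $z$
to $\Lambda$. Then
$$
\frac14\frac{t^{N/2}}{\det\Lambda}\le S(t)\le e^{-\pi u^2/(2t)}S(2t)
\le e^{-\pi u^2/(2t)}\,\frac74\frac{(2t)^{N/2}}{\det\Lambda},
$$
which implies $u^2\le2Nt$.
\end{proof}

\subsection{A well-distributed set of points}

Let $\ell$ be a large inert prime of good reduction for $E$. Put
$$
m=\ell+1,\qquad k=\lfloor c_0\Psi(\ell)\rfloor,\qquad q_0=e^{-k}m^2h,
$$
where $c_0\in(0,1)$ will be chosen at the end. Implied constants do not depend on
$c_0$, but $\ell$ is taken large in terms of it. We shall prove that
\begin{equation}\label{goal}
\ord_\ell(B_m)\ll q_0.
\end{equation}
This gives Theorem~\ref{val} with $c_1=c_0/2$, because
$\ord_\ell(B_n)\le\ord_\ell(B_{mn})=\ord_\ell(B_m)+2\ord_\ell(n)$
by~\eqref{formal}.

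Apply Lemma~\ref{heegner} with $k+1$ in place of $k$, and discard one point so
that $P,Q_1,\dots,Q_k$ are independent over $\OO$. Write $s\cdot Q=\sum s_iQ_i$.
Let $L=L_0F$, so that $[L:\Q]\ll k$, and fix a place $v$ of $L$ over $\ell$. Its
ramification index is at most $12$, so $U_v$ is the kernel of reduction. The
reduced curve $\tilde E_0$ is supersingular, and
$\tilde E_0(\F_{\ell^2})=\tilde E_0[m]$. The reductions of the $Q_i$ lie in this
group of order $m^2$, and by Lemma~\ref{local}(c) so does the reduction
$\tilde P$ of $P$.

Let $\nu\OO$ be the annihilator of $\tilde P$. Then $\nu\mid m$ and
$\lambda_v(mP)=\lambda_v(\nu P)$. If $|\nu|^2\le e^{-k}m^2$, then~\eqref{goal}
follows from~\eqref{liouville}. So assume that $|\nu|^2>e^{-k}m^2$. Then
$\OO\tilde P$ has index less than $e^k$ in $\tilde E_0[m]$, and therefore
$$
\NN_0=\{s\in\OO^k:\ s\cdot Q\in\OO P+U_v\}
$$
has index less than $e^k$ in $\OO^k$.

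By~\eqref{height}, the formula $\|s\|^2=\sum|s_i|^2+\hat h(s\cdot Q)$ extends to a
Hermitian norm on $\C^k$. We regard $\OO$-modules in $\C^k$ as Euclidean lattices
for this norm. Hadamard's inequality gives $\det\OO^k\le(C\log k)^k$ for some
constant $C\ge1$. Put
$$
\rho=e^6C\log k,\qquad\sigma=100(\log(2k)+2)^2|\omega|\rho\ll(\log k)^3,
$$
where $\omega$ is a square root of the discriminant of $K$.

\begin{lemma}\label{sub}
There is a saturated $\OO$-submodule $\NN$ of $\NN_0$, of rank $r\ge1$, with
$$
\det\NN\le e^{-5k}\sigma^r\quad\text{and}\quad\Theta(\NN^\vee,\sigma)\le3/2.
$$
\end{lemma}

\begin{proof}
Choose the submodule $\NN$ to minimize $\rho^{-r}\det\NN$, where $r$ is its rank
over $\OO$. It is then saturated. The quantity minimized is at most $e^{-5k}$ for
$\NN_0$, and is $1$ for the zero module. This gives $r\ge1$ and the first
inequality.

Let $\cA$ be a saturated $\OO$-submodule of $\NN^\vee$ of rank $i$. Then
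$\NN\cap\cA^\perp$ has rank $r-i$ and covolume $\det\NN\det\cA$. So
$\det\cA\ge\rho^{-i}$ by minimality.

Now let $\cA$ be any sublattice of $\NN^\vee$, of rank $i$ over $\Z$. The
saturations of $\cA+\omega\cA$ and $\cA\cap\omega\cA$ are $\OO$-modules whose
ranks add up to $i$. By the submodular inequality for covolumes,
$$
\rho^{-i}\le\det(\cA+\omega\cA)\det(\cA\cap\omega\cA)
\le\det\cA\,\det(\omega\cA)=|\omega|^i(\det\cA)^2.
$$
Hence Lemma~\ref{gauss}(a) applies to $\sqrt{|\omega|\rho}\,\NN^\vee$.
\end{proof}

Define
$$
\Lambda=\{(y,s)\in\OO\times\NN:\ yP+s\cdot Q\in U_v\},\qquad
\|(y,s)\|^2=h|y|^2+\|s\|^2.
$$
The projection $\Lambda\to\NN$ is onto, with kernel $\nu\OO\times0$.

\begin{lemma}\label{cover}
There is a prime $\varpi\nmid m$ of $\OO$, with $q=|\varpi|^2$ between $q_0$ and
$2q_0$, such that every class of $\NN/\varpi\NN$ contains the projection of some
$(y,s)\in\Lambda$ with $\|(y,s)\|^2\le4(k+1)\sigma q$.
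\end{lemma}

\begin{proof}
Put $\Lambda_\varpi=\varpi\Lambda+(\nu\OO\times0)$, so that
$\Lambda/\Lambda_\varpi=\NN/\varpi\NN$. By Lemma~\ref{gauss}(c), it suffices to
find $\varpi$ with $\Theta(\Lambda_\varpi^\vee,\sigma q)\le7/4$.

Let $\Lambda_0=\{s\in\NN:s\cdot Q\in U_v\}$. If $s\in\Lambda_0$ is non-zero, then
$s\cdot Q$ is a non-zero point of $U_v$, so $\|s\|^2\gg(\log\ell)/k$
by~\eqref{height}. Since $k^2\sigma\ll\log\ell/\log\log\ell$, this gives
$\|s\|^2\ge2k\sigma$. Lemma~\ref{gauss}(b) and~\eqref{poisson} now yield
\begin{equation}\label{theta0}
\Theta(\Lambda_0^\vee,\sigma)\le2\sigma^{-r}\det\Lambda_0
\le2e^{-5k}[\NN:\Lambda_0].
\end{equation}

Let $\gamma\OO$ be the dual of $\nu\OO$ for the squared norm $h|y|^2$ on $\C$.
Then
$$
h|\gamma|^2\asymp\frac1{h|\nu|^2}\ge\frac1{hm^2}.
$$
Every element of $\Lambda^\vee$ has the form $(y\gamma,\xi)$ with $y\in\OO$ and
$\xi\in\Lambda_0^\vee$. Put
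$$
w(y)=\sum_{\xi\,:\,(y\gamma,\xi)\in\Lambda^\vee}e^{-\pi\sigma\|\xi\|^2}.
$$
Then $w(0)=\Theta(\NN^\vee,\sigma)\le3/2$. The first projection of $\Lambda$
contains $\nu\OO$ with index $[\NN:\Lambda_0]$. By duality, the $y$ with
$(y\gamma,0)\in\Lambda^\vee$ form a subgroup of that index in $\OO$, and this
subgroup contains $m\OO$. So $w$ is periodic modulo $m$, and each $\xi$ occurs
for at most $m^2/[\NN:\Lambda_0]$ classes $y$. By~\eqref{theta0},
\begin{equation}\label{sumw}
\sum_{y\in\OO/m\OO}w(y)\le2e^{-5k}m^2.
\end{equation}

The lattice $\Lambda_\varpi^\vee$ consists of the vectors
$\bar\varpi^{-1}(y\gamma,\xi)$ with $(y\gamma,\xi)\in\Lambda^\vee$ and
$\bar\varpi\mid y$. For $q\ge q_0$ we have $\sigma qh|\gamma|^2\gg e^{-k}$.
Therefore, with an absolute $c_2>0$,
\begin{equation}\label{thetapi}
\Theta(\Lambda_\varpi^\vee,\sigma q)\le\frac32+
\sum_{0\ne y\in\OO}w(\bar\varpi y)\exp(-c_2e^{-k}|y|^2).
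\end{equation}

We average this over the primes $\varpi\nmid m$ with $q_0\le|\varpi|^2\le2q_0$.
As $q_0\ge m$, there are $\gg q_0/\log q_0$ of them. The proportion lying in any
one class modulo $m$ is $O(e^km^{-2}\log m)$. For $q_0\le m^{10}$ this holds
because the class has $O(1+q_0/m^2)$ elements in the range. For $q_0>m^{10}$ it
follows from the Brun--Titchmarsh inequality for $K$ (see~\cite{HL}): when
$x\ge m^{10}$, an invertible class modulo $m$ contains $O(x/(\varphi(m)\log x))$
primes of norm at most $x$.

Multiplication by $y\ne0$ on $\OO/m\OO$ has fibres of size at most $|y|^2$. So,
by~\eqref{sumw}, the average of $w(\bar\varpi y)$ is $O(|y|^2e^{-4k}\log m)$. The
average of the sum in~\eqref{thetapi} is therefore $O(e^{-2k}\log m)$, which is
less than $1/4$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{val}]
Take $\varpi$ from Lemma~\ref{cover}. The map
$\NN/\varpi\NN\to(\OO/\varpi\OO)^k$ is injective, since $\NN$ is saturated in
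$\NN_0\supset m\OO^k$ and $\varpi\nmid m$. After renumbering, we may assume that
$s\mapsto s'=(s_1,\dots,s_r)$ induces an isomorphism
$\NN/\varpi\NN\to\F_q^r$. In particular, on $\NN$ every $s_i$ is a $K$-linear
form in $s'$.

For each non-zero class choose $(y,s)$ as in Lemma~\ref{cover}. Let $X$ be the
set of the resulting pairs $(s',R)$, where $R=yP+s\cdot Q$. The points $R$ are
non-torsion, by independence. We apply Proposition~\ref{key} with
$$
\delta=\lfloor q/6\rfloor,\qquad
d=\Bigl\lfloor\frac{\delta}{11\log(10k)}\Bigr\rfloor,\qquad
H=8(k+1)\sigma q,\qquad V\asymp k\sigma.
$$

If~(i) failed, it would fail for a polynomial over $\OO$ which is non-zero modulo
$\varpi$. Multiply its reduction by the first variable. The result is a non-zero
polynomial, of degree less than $q$ in each variable, that vanishes on all of
$\F_q^r$. This is impossible, so~(i) holds.

Suppose that $|\Log(mP)|_v\le\ell^{-d}$. For $(s',R)\in X\cup2X$ we have
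$$
\Log R=\frac ym\Log(mP)+\sum_{i=1}^k\frac{s_i}m\Log(mQ_i).
$$
The last sum is a linear form $\Xi(s')$ over $L_v$, and
$|\Log R-\Xi(s')|_v\le\ell^{-d}$. By~\cite[Chap.~IV]{AEC} there are integers
$a_j$ with
$$
1/x_0(R)=\sum_{j\ge2}a_j(\Log R)^j/j!.
$$
For $|z|_v,|z'|_v\le\ell^{-1/12}$ and large $\ell$, we have
$|z^j/j!|_v\le\ell^{-j/24}$ and $|(z^j-z'^j)/j!|_v\le|z-z'|_v$. So~(ii) holds with
$$
\xi_0=1/x_0(R),\qquad g_0=\sum_{2\le j\le d}a_j\Xi^j/j!,\qquad
\xi_1=g_1=1,\qquad\varepsilon=\ell^{-d/24}.
$$
The proposition gives $d\log\ell\ll k^2q(\log k)^3$. Since $d\gg q/\log k$,
$$
\log\ell\ll k^2(\log k)^4\le c_0^2\log\ell.
$$
This is false if $c_0$ is a small enough absolute constant. Hence
$|\Log(mP)|_v>\ell^{-d}$, that is, $\ord_\ell(B_m)<2d\le q_0$. This
proves~\eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{most}}\label{s5}

The next lemma bounds the contribution of many primes with a single determinant.

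\begin{lemma}\label{many}
Let $N$ be a large integer, let $1\le p\le N$ be an integer, and let
$\beta\in\OO$ be non-real with $|\beta|\le N$. Let $\mathcal V$ be a finite set
of places of $F$ over good primes. Suppose that for each $v\in\mathcal V$ there
is a positive integer $n(v)\le2N$ with
$$
n(v)P\in U_v\quad\text{and}\quad|\beta n(v)+p|_v\le e^{-1}.
$$
Then
$\sum_{v\in\mathcal V}n_v\lambda_v(n(v)P)\ll N^{5/2}h\log N$.
\end{lemma}

\begin{proof}
By~\eqref{liouville}, there is an even integer $S\asymp N^2h$ which exceeds $N^2$
and all the numbers $\lambda_v(n(v)P)$. Put $J=\lceil\sqrt N\,\rceil$ and
$I=\lfloor31NS/(4J)\rfloor$. Then
\begin{equation}\label{IJ}
\tfrac{15}2NS\le IJ\le(8N-2J)(S-J).
\end{equation}
For integers $1\le w\le4N$ and $u\in\{0,1\}$ put $z_{w,u}=\beta w+pu$. These $8N$
numbers are distinct, because $\beta$ is not real. Consider the matrix with
entries
$$
\binom it z_{w,u}^{\,i-t}\,x_0(wP)^j.
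$$
Its $8NS$ rows are indexed by $(w,u,t)$ with $0\le t<S$, and its columns by
$(i,j)$ with $0\le i<I$ and $0\le j<J$.

The columns are linearly independent. Otherwise there is a non-zero polynomial
$f(Z,X)=\sum_{j<J}f_j(Z)X^j$, with $\deg f_j<I$, such that $f(Z,x_0(wP))$
vanishes to order at least $S$ at $z_{w,0}$ and $z_{w,1}$ for every $w$. The
Wronskian of a basis for the span of the $f_j$ is a non-zero polynomial of degree
less than $IJ$. The numbers $x_0(wP)$ are distinct, so $f(Z,x_0(wP))$ is a
non-zero member of this span for at least $4N-J$ values of $w$. The Wronskian
therefore vanishes to order at least $S-J$ at $8N-2J$ points, contrary
to~\eqref{IJ}.

Let $\Delta$ be a non-zero minor of order $IJ$. For each place $v$ of $F$, put
$\Delta_v=|\Delta|_v\exp(-(J-1)\sum\lambda_v(wP))$, the sum being over the rows
of $\Delta$. This amounts to replacing $x_0(wP)^j$ by $\xi_0^{J-1-j}\xi_1^j$,
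where $x_0(wP)=\xi_1/\xi_0$ and $\max\{|\xi_0|_v,|\xi_1|_v\}=1$. At finite places
$\Delta_v\le1$, and at infinite places $\log\Delta_v\le O(I^2J\log N)$. The
product formula and~\eqref{height} give
$$
\sum_vn_v\log\Delta_v\ge-O(IJ^2N^2h).
$$

Now let $v\in\mathcal V$. Put $n=n(v)$ and
$\varepsilon=e^{-\lambda_v(nP)/2}\ge e^{-S/2}$. We work modulo the ideal of
elements of absolute value at most $\varepsilon$. As $E_0$ has good reduction,
$(w+n)P\equiv wP$, so the pairs $(\xi_0,\xi_1)$ for these two points are
congruent up to a unit. Also $z_{w+n,1}-z_{w,0}=\beta n+p$. For $w\le2N$ and
$t<S/2$, Taylor's formula therefore shows that row $(w+n,1,t)$ is congruent to a
unit times
$$
\sum_{t\le t'<S}\binom{t'}t(\beta n+p)^{t'-t}\cdot\text{row }(w,0,t').
$$
There are $NS$ such rows, so the matrix is congruent to one of rank at most
$7NS$. By Lemma~\ref{rank} and~\eqref{IJ}, $\Delta_v\le\varepsilon^{NS/2}$. As
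$IJ\asymp NS$, these estimates together give
$$
\sum_{v\in\mathcal V}n_v\lambda_v(n(v)P)\ll I\log N+JN^2h\ll N^{5/2}h\log N.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{most}]
(1) Write $p=\pi\bar\pi$ and put $\nu=n/\pi$. Then $\nu\OO\cap\Z=n\Z$,
$\bar\nu\OO\ne\nu\OO$ and $|\nu|^2=n^2/p\ge n$. By Lemma~\ref{prim} there is a
place $v$ with $\nu_v\OO=\nu\OO$. By Lemma~\ref{local}, every such place lies
over a good split prime $\ell$, which is a primitive divisor of $B_n$, and
$\ell\ge(|\nu|-1)^2>n^2/(2p)$.

(2) We may assume that $\epsilon<1/2$, and it suffices to count exceptions in
$(N,2N]$ for large $N$. By Brun's sieve~\cite[Theorem~2.2]{HR}, only
$O_\epsilon(N/\sqrt{\log N})$ integers in this range have no split prime factor
$p\le N^{\epsilon/5}$. Let $\mathcal E$ be the set of the remaining exceptions.

For each $n\in\mathcal E$ choose such a prime $p$, and take $\nu=n/\pi$ as
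in~(1). By Lemma~\ref{prim}, the places $v$ with $\nu_v\OO=\nu\OO$ satisfy
$$
\sum n_v\lambda_v(nP)\ge g(\nu)\gg N^{2-\epsilon/5}h/\log N.
$$
Different values of $n$ give disjoint sets of places. To each such place attach
the pair $(p,\beta)$, where $\beta=p(\pi_v-1)/n$. Then $\beta\in\OO$ because
$\nu\mid\pi_v-1$, and $\beta$ is not real because $\pi_v$ is not. Moreover
$\beta n+p=p\pi_v$. Since $n$ is an exception, $|\pi_v|^2\le n^{5/2-\epsilon}$,
so $|\beta|^2\ll p^2N^{1/2-\epsilon}$.

Hence only $O(N^{1/2-2\epsilon/5})$ pairs $(p,\beta)$ occur. Apply
Lemma~\ref{many} to the places attached to each pair, and add the results:
$$
\#\mathcal E\cdot N^{2-\epsilon/5}h/\log N\ll N^{3-2\epsilon/5}h\log N.
$$
Thus $\#\mathcal E\ll N^{1-\epsilon/5}(\log N)^2$, which completes the proof.
\end{proof}

\section{An explicit example}\label{s6}

We explain Example~\ref{ex}. On $y^2=x^3-T^2x$ we have $\OO=\Z[i]$ and
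\begin{equation}\label{double}
x(2R)=\bigl(x(R)^2+T^2\bigr)^2/\bigl(2y(R)\bigr)^2.
\end{equation}
Let $n$ be a large multiple of $4$. Lemmas~\ref{local} and~\ref{prim} give a
primitive divisor $\ell$ of $B_n$, lying under a place with $\nu_v=n/(1+i)$. The
reduction of $(n/2)P$ is non-zero and is killed by $1+i$, so it is $(0,0)$.
By~\eqref{double} with $R=(n/4)P$, the number $-T^2$ is a square modulo $\ell$.
So $\ell$ splits, and $\ell\ge(n/\sqrt2-1)^2>n^2/3$.

Now let $T=5$ and $P=(-4,6)$, and let $n$ be large and odd. Take a place with
$\nu_v=n$. The reduction of $P$ has odd order, so it is twice a point of
$E(\F_\ell)$. By~\eqref{double}, $-4$ is a square modulo $\ell$. Again $\ell$
splits, and $\ell\ge(n-1)^2$.

\end{document}
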